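\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\soct}{\textsc{Subset Odd Cycle Transversal}}
\newcommand{\sgfvs}{\textsc{Subset Group Feedback Vertex Set}}

\title{Subset Odd Cycle Transversal in single-exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \soct{} we are given a graph $G$, a vertex set $S$ and an integer $k$, and we
ask for at most $k$ vertices that meet every odd cycle through $S$. We solve this
problem deterministically in time $2^{O(k)}n^{O(1)}$, improving the dependence
$2^{O(k^3\log k)}$ of Lokshtanov, Misra, Ramanujan and Saurabh (2017). The same
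bound holds for hitting the unbalanced cycles through $S$ in a graph labelled by
an arbitrary group, finite or not, and it implies a single-exponential algorithm
for \textsc{Odd Multiway Cut}. We build on the scheme of Lee and Wahlstr\"om for
biased graphs, in which a persistent local problem is solved around a root and
the local solutions tile the graph. Cycles through $S$ do not form a biased graph,
and the obstacles of the local problem need not be hit by a solution. We show that
a constant number of guesses either certifies one more true obstacle or exposes
vertices of the solution.
\end{abstract}

\section{Introduction}

Single-exponential parameterized algorithms are known for many problems of hitting
cycles in undirected graphs. One can hit all odd cycles with $k$ vertices in time
$O^*(3^k)$~\cite{RSV04}, and all cycles through a prescribed set $S$ in time
$O^*(4^k)$~\cite{IWY16}. Lee and Wahlstr\"om~\cite{LW} gave a common explanation.
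In both cases the cycles to be hit are the unbalanced cycles of a \emph{biased
graph}~\cite{Zas89}: whenever a chord path is added to such a cycle, one of the two
new cycles must be hit as well. They proved that this condition alone gives an
$O^*(4^k)$-time algorithm.

The picture changes when the two restrictions are combined. In \soct{} we must hit
the cycles that are odd \emph{and} pass through $S$. Here the condition fails,
since one of the two new cycles may be even while the other avoids $S$. Kakimura,
Kawarabayashi and Kobayashi~\cite{KKK12} showed by graph minor methods that the
problem is fixed-parameter tractable. Lokshtanov, Misra, Ramanujan and
Saurabh~\cite{LMRS17} gave an algorithm running in time $O^*(2^{O(k^3\log k)})$,
which is the best bound we know of in the literature. The special case
\textsc{Odd Multiway Cut} was shown to be fixed-parameter tractable by Lokshtanov
and Ramanujan~\cite{LR12}. Whether \soct{} can be solved in single-exponential
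time, like its two parent problems, has remained open.

In this paper we show that it can, in the general setting of group labels.

\paragraph{Group-labelled graphs.}
Let $\Gamma$ be a group. A \emph{$\Gamma$-labelling} of a graph assigns elements
$\gamma(u,v)=\gamma(v,u)^{-1}$ of $\Gamma$ to the two directions of each edge $uv$.
The \emph{value} of a walk is the product of the labels along it. A cycle is
\emph{unbalanced} if its value is not $1$, and \emph{bad} if it is unbalanced and
meets $S$. The problem \sgfvs{} asks for a \emph{solution} of size at most $k$,
that is, a vertex set meeting all bad cycles. We obtain \soct{} by taking
$\Gamma=\mathbb Z_2$ and giving every edge the non-identity label.

\paragraph{Our approach.}
We take our plan from Lee and Wahlstr\"om~\cite{LW}. They fix a root and pack
\emph{balloons}, which are unbalanced cycles joined to the root by a path. An
optimal packing defines a balanced region around the root, and a persistence lemma
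moves the solution out of this region. Branching on the boundary then either finds
a solution vertex or enlarges the packing. The finished regions tile the graph.

In our problem a balloon may survive, because a solution only needs to leave each
block either balanced or disjoint from $S$. Given a solution $W$ of size $k+1$ from
iterative compression, we distinguish two ways in which this happens. First, the
balloon may pass through a cut vertex that leads to more of $W$. Only $O(k)$ such
cut vertices matter, and we pay for them as if they were deleted. Second, its
cycle may lie in a \emph{lobe}, a part of the graph that avoids $W$ and hangs from
a single vertex once the solution is removed. The number of lobes is not bounded
in terms of $k$.

Lobes resemble the shadows of Marx and Razgon~\cite{MR14}, but removing all shadows
in advance costs $k^{O(k)}$ even with the recent method of Chu et
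al.~\cite{CLLPTX26}. We never remove lobes in advance. We replace the linear
program of~\cite{LW} by a packing of paths that grows one step at a time. Each step
identifies a constant number of vertices with the following property. If none of
them is in the solution or in a lobe, then the step is certified to make progress.
If one of them is in a lobe, then important separators reveal $d\ge1$ solution
vertices at cost $2^{O(d)}$.

The search that grows the packing is modelled on the augmenting-path algorithms for
non-zero $A$-paths of Chudnovsky, Cunningham and Geelen~\cite{CCG08} and of Iwata,
Yamaguchi and Yoshida~\cite{IYY18}. Where the former would shrink a blossom, we make
a guess. We prove all that we need from these sources.

\paragraph{Results and applications.}
We access the group only through multiplication, inversion and equality tests, and
count each as one step.

\begin{theorem}\label{thm:main}
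\sgfvs{} can be solved deterministically in time $2^{O(k)}n^{O(1)}$ for every group
$\Gamma$, with constants that do not depend on $\Gamma$. In particular, this bound
holds for \soct.
\end{theorem}

We are not aware of an earlier FPT algorithm for arbitrary groups. For black-box
groups the form of the bound cannot be improved, as Lee and Wahlstr\"om note that
their $\Omega(2^k)$ query lower bound applies to the case $S=V(G)$.

\begin{corollary}\label{cor:paths}
Given a $\Gamma$-labelled graph and a set $T$ of terminals, one can decide in time
$2^{O(k)}n^{O(1)}$ whether at most $k$ vertices, possibly including terminals, meet
every path of value other than $1$ between two terminals. For $\Gamma=\mathbb Z_2$
this solves \textsc{Odd Multiway Cut}.
\end{corollary}

\paragraph{Preliminaries.}
Graphs are simple, and $N(A)$ and $N[A]$ are the open and closed neighbourhoods of
a vertex set $A$. Bridges and isolated vertices count as blocks. A \emph{potential}
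of a labelled graph is a map $\varphi$ from its vertices to $\Gamma$ such that
$\varphi(u)\gamma(u,v)=\varphi(v)$ on every edge. A graph is \emph{balanced}, meaning
that it has no unbalanced cycle, if and only if it has a potential. Multiplying a
potential on the left by a constant gives a potential.

Apart from Menger's theorem, we use the standard bound on important separators, in
the following form. Fix a vertex $y$ and a vertex set $B$, and consider the
connected sets $\Lambda\ni y$ with $N[\Lambda]\cap B=\emptyset$. Such a set is
\emph{important} if no such set $\Lambda'\supsetneq\Lambda$ has
$|N(\Lambda')|\le|N(\Lambda)|$. At most $4^j$ important sets have at most $j$
neighbours, and they can be listed in time $4^jn^{O(1)}$~\cite{Marx06,CLL09}; see
also~\cite[Chapter~8]{book}.

\section{Blocks and tilings}

In this section we describe the structure of a solution and the information that
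the algorithm keeps about it. We begin with a familiar observation, which is where
the biased graph property enters.

\begin{lemma}\label{lem:blocks}
A graph has no bad cycle if and only if each of its blocks is balanced or disjoint
from $S$. A bad cycle, if there is one, can be found in polynomial time.
\end{lemma}
\begin{proof}
Every cycle lies in a block, which gives one direction. Suppose that a block
contains an unbalanced cycle $C$ and a vertex $s\in S$. If $s\in V(C)$, then $C$ is
bad. Otherwise, by 2-connectivity, $C$ has a chord path through $s$. If both cycles
using this path were balanced, then the two arcs of $C$ between its ends would have
equal values. Hence one of the two cycles is bad. All steps are constructive.
\end{proof}

From now on we assume that a solution $W$ with $|W|\le k+1$ is given.

\subsection{Tilings}

We define three \emph{types} $\tau$, each with a labelling $\gamma_\tau$ and a
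forbidden set $F_\tau$:
\[
(\gamma_1,F_1)=(\gamma,\emptyset),\qquad
(\gamma_2,F_2)=(\mathbf 1,S),\qquad
(\gamma_3,F_3)=(\mathbf 1,W),
\]
where $\mathbf 1$ labels every edge by the identity. A subgraph \emph{has type}
$\tau$ if it avoids $F_\tau$ and has a potential for $\gamma_\tau$. A bad cycle is
unbalanced and meets both $S$ and $W$, so it has no type.

A \emph{tiling} of $G$ consists of pairwise disjoint vertex sets $X,L,J$ and a
family $\cP$ of subgraphs of $G-X-L$, called \emph{pieces}, such that the following
hold.
\begin{enumerate}[(T1)]
\item The pieces cover all vertices and edges of $G-X-L$. Each piece $P$ comes with
a type that it has, and with a potential $\varphi_P$ for that type.
\item The incidence graph between the pieces and the vertices of $G-X-L$ is a
forest. Every vertex that lies in two or more pieces belongs to $J$.
\item Every component of $G[L]$ has at most one neighbour outside $X$. Neither the
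component nor this neighbour meets $W$.
\end{enumerate}
The vertices of $J$ are \emph{joints}. The components of $G[L]$ are \emph{lobes},
and the neighbour in (T3) is the \emph{attachment} of the lobe. Pieces need not be
connected. Restricting a tiling to an induced subgraph gives a tiling.

We will use the following fact twice: if a closed walk in a forest visits a node
exactly once, then it enters and leaves that node by the same edge.

\begin{lemma}\label{lem:paths}
Every tiling has the following properties.
\begin{enumerate}[(i)]
\item If $u\in V(P)\setminus J$ has a neighbour $v\notin X\cup L$, then $uv$ is an
edge of $P$.
\item A path in $G-X$ with both ends outside $L$ avoids $L$.
\item A path in $G-X$ with both ends in a piece $P$ is a subgraph of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the edge lies in some piece, and $P$ is the only piece containing $u$. For
(ii), a maximal subpath in $L$ would give its lobe two neighbours outside $X$. For
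(iii), let the path be $v_0\ldots v_r$. By (ii), each edge $v_{i-1}v_i$ lies in a
piece $P_i$. The closed walk $P,v_0,P_1,v_1,\ldots,P_r,v_r,P$ in the incidence
forest visits each $v_i$ once, so all $P_i$ equal $P$.
\end{proof}

\begin{lemma}\label{lem:initial}
Every solution $X$ extends to a tiling with $|J|\le3|W|$.
\end{lemma}
\begin{proof}
Consider the incidence forest between the blocks and the vertices of $G-X$. Retain
a block if it meets $W$ or lies on a path of the forest between two vertices of
$W$. Let $L$ be the set of vertices of $G-X$ in no retained block. In each tree that
meets $W$, the retained blocks and their vertices form a subtree. Hence the retained
blocks cover $G-X-L$, and each component of $G[L]$ has at most one neighbour outside
$X$. This neighbour lies in a block that is not retained, so it is not in $W$.

By Lemma~\ref{lem:blocks}, each retained block that meets $W$ can be given type~1
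or~2. Give type~3 to the other retained blocks. For each type, let the pieces be the
components of the union of the blocks of that type. This only identifies blocks
with a common neighbour in the forest, so we still have a forest. Let $J$ be the set
of vertices in two or more pieces.

To bound $|J|$, root each tree that meets $W$ at a vertex of $W$. A vertex
$c\in J\setminus W$ lies in two retained blocks of different types, so one of them,
say $B$, meets $W$. If $B$ is a child of $c$, then $c$ is the grandparent of a vertex
of $W$. There are at most $|W|$ such vertices $c$.

Otherwise $B$ is the parent of $c$. Then $c$ has a retained child, and hence a
descendant in $W$. Let $w(c)$ be such a descendant of minimum depth. Suppose that
$w(c)=w(c')$ for two vertices of this kind, with $c$ a proper ancestor of $c'$. The
parent block of $c'$ contains a vertex of $W$. This vertex is a descendant of $c$,
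and its depth is at most that of $c'$, which contradicts the choice of $w(c)$. So
$w$ is injective, and $|J\setminus W|\le2|W|$.
\end{proof}

\subsection{Guesses and the skeleton}

We describe the algorithm as a nondeterministic procedure. Suppose that a solution
of size at most $k$ exists, and take the tiling of Lemma~\ref{lem:initial} as the
\emph{reference tiling}. We follow the run in which all guesses about the reference
tiling are correct. The analysis will modify this tiling along the way.

The algorithm can \emph{delete} a vertex, which removes it from $G$ and adds it to
the output set $D$. It can also \emph{discard} vertices that lie on no bad cycle,
which just removes them. In both cases we restrict $S$, $W$ and the reference tiling
to the remaining graph. We maintain $|D|+|X|\le k$. Thus, once $G$ has no bad cycle,
$D$ is a solution of size at most $k$ for the input.

The algorithm also stores a \emph{skeleton}. This is a subtree of the incidence
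forest, initially empty, whose vertex-nodes form a set $K\subseteq J$. Its nodes are
the \emph{known} joints and pieces. For a known piece $P$ the algorithm stores only
its type and the values of $\varphi_P$ at its known joints. Each known joint will
lie in at most one known piece of each type. A subtree of a forest is an induced
subgraph, so the algorithm can tell whether a known joint lies in a known piece.

To \emph{record} a joint $y\notin K$ of a known piece $P$ is to add it to the
skeleton as a neighbour of $P$, together with $\varphi_P(y)$. We measure progress by
\[
m=|X|+|J\setminus K|,
\]
which is initially at most $4k+3$.

\subsection{Removing a lobe}

The algorithm will have a set $\Pi\supseteq W\cup K$ of \emph{protected} vertices,
disjoint from $L$. Suppose that a nonempty set $\Lambda$ avoids $\Pi$ and has at most
one neighbour, which is not in $W$. A cycle meeting $\Lambda$ lies in $N[\Lambda]$
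and so avoids $W$. Hence $\Lambda$ can be discarded. This does not affect any path
with both ends outside $\Lambda$. We say that $G$ is \emph{reduced} if there is no
such set. We can reduce $G$ in polynomial time, and enlarging $\Pi$ keeps it
reduced.

The next lemma is a pushing argument in the style of~\cite{MR14}. The device used to
list the protected neighbours also appears in~\cite{ALLS25}.

\begin{lemma}\label{lem:lobe}
Let $G$ be reduced and let $y\in L$. There are disjoint sets $\Lambda^*$ and $Y$,
with $d=|Y|\ge1$, such that
\begin{enumerate}[(i)]
\item $\Lambda^*\cap\Pi=\emptyset$ and $Y\cap\Pi\subseteq X$;
\item $N(\Lambda^*)\setminus Y$ has at most one vertex, which is not in $W$;
\item $|X\cap(\Lambda^*\cup Y)|\ge d$.
\end{enumerate}
Given $G,\Pi,y$ and $d$, we can compute in time $2^{O(d)}n^{O(1)}$ a list of
$2^{O(d)}$ pairs that contains $(\Lambda^*,Y)$.
\end{lemma}
\begin{proof}
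Let $\Lambda$ be the lobe of $y$, and put $Y_0=N(\Lambda)\cap\Pi$. Choose
$\Lambda^*$ maximal among the connected supersets of $\Lambda$ that avoid $\Pi$ and
satisfy $N(\Lambda^*)\cap\Pi=Y_0$ and $|N(\Lambda^*)|\le|N(\Lambda)|$.

If $N(\Lambda^*)\subseteq X$, put $Y=N(\Lambda^*)$; then (i)--(iii) are clear.
Otherwise choose $c^*\in N(\Lambda^*)\setminus X$, taking the attachment of $\Lambda$
if it lies in $N(\Lambda^*)$, and put $Y=N(\Lambda^*)\setminus\{c^*\}$. The only
vertex of $Y_0$ that can lie outside $X$ is the attachment, and the attachment is
not in $W$. This gives (i) and (ii). For (iii), note that
$N(\Lambda)\cap X\subseteq\Lambda^*\cup Y$ and that
$|N(\Lambda)\cap X|\ge|N(\Lambda)|-1\ge|Y|$. In both cases $Y\neq\emptyset$, since
$G$ is reduced.

Put $j=d+1$, so that $|N(\Lambda^*)|\le j$. Add a vertex $t$ adjacent to all of
$\Pi$. For $B=\{t\}$, the set $\Lambda^*$ is contained in an important set
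$\Lambda^+$ with at most $j$ neighbours. Since $\Lambda^+$ avoids $\Pi$, we have
$Y_0\subseteq N(\Lambda^+)$. This gives at most $4^j2^j$ candidates for $Y_0$. By
maximality, $\Lambda^*$ is important in $G-Y_0$ for $B=\Pi\setminus Y_0$, which
leaves $4^j$ candidates for $\Lambda^*$. There are at most $j+1$ choices for $Y$.
\end{proof}

To \emph{test} a vertex $y$ of a reduced graph is to guess whether $y\in X$,
$y\in L$, or neither. If $y\in X$, we delete $y$. If $y\in L$, we guess the pair of
Lemma~\ref{lem:lobe}, delete $Y$, and discard $\Lambda^*$, as (i) and (ii) allow. In
these two cases we say that the test \emph{fires}. A test that fires deletes $d\ge1$
vertices, lowers $|X|$ by at least $d$, and has $2^{O(d)}$ outcomes for each $d$. It
removes no protected vertex outside $X$.

\section{Packings and persistence for the local problem}

We now study the local problem, which is to explore one known piece $P$ from a given
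vertex. Let $\tau$ be the type of $P$. Call a pair $(v,g)$ \emph{inner} if
$v\in V(P)\setminus J$ and $\varphi_P(v)=g$. The algorithm keeps a nonempty set
$U\subseteq V(P)\setminus J$, on which it knows $\varphi_P$. This set plays the role
of the root.

\subsection{Packings}

A \emph{port} of a path $Q$ is a pair $(v,g)$ such that $v$ is an end of $Q$,
$v\notin L$, and $g=\varphi_P(u)\gamma_\tau(u,v)$ for some neighbour $u\in U$ of $v$.
By Lemma~\ref{lem:paths}(i), every port satisfies
\begin{equation}\label{eq:port}
v\in X,\qquad\text{or}\qquad v\in V(P)\text{ and }\varphi_P(v)=g.
\end{equation}
A port gives a label to each vertex $y$ of $Q$, namely $g$ times the
$\gamma_\tau$-value of the subpath from $v$ to $y$.

A \emph{packing} is a family $\cQ$ of vertex-disjoint paths in $G-U-K$, each equipped
in one of two ways.
\begin{enumerate}[(P1)]
\item The path has a port at each end, and the two ports give different labels to
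some, and hence to every, vertex of the path.
\item The path has a port at one end. The other end $z$ is not in $L$, and the label
$g$ that the port gives to $z$ is such that $(z,g)$ is not inner.
\end{enumerate}
A path may be a single vertex, which then serves as both ends. We write $\pi$ for the
total number of ports, and we protect
\[
\Pi=W\cup K\cup U\cup\{\text{ends of paths in }\cQ\}.
\]

\begin{lemma}\label{lem:hit}
Every path of a packing meets $X\cup(J\setminus K)$. Hence $\pi\le2m$.
\end{lemma}
\begin{proof}
Suppose that a path avoids $X\cup J$. Its ends are outside $L$, so it avoids $L$. By
\eqref{eq:port} it starts in $P$, and by Lemma~\ref{lem:paths}(i) it stays in $P$.
Then each of its ports labels it by $\varphi_P$, contrary to (P1) or (P2).
\end{proof}

When a vertex is deleted or recorded as a joint, we drop the path containing it from
$\cQ$. Reducing $G$ does not affect $\cQ$, since the ends are protected. Likewise, a
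path that meets the set $\Lambda^*$ of Lemma~\ref{lem:lobe} contains two vertices of
$N(\Lambda^*)$, and so it meets $Y$. Thus deleting $d$ vertices loses at most $2d$
ports, and recording a joint loses at most two.

\subsection{The search}

The following procedure makes no guesses. It assigns labels $\psi(v)$ to some
vertices outside $K$, starting with $\psi=\varphi_P$ on $U$. Each port has a
\emph{stub}, which is an initial segment of its path and is empty at first. The
labelled vertices of a path will be exactly those on its stubs, and they carry the
labels given by the corresponding ports. The last vertex of a nonempty stub is its
\emph{tip}. Let $T$ be the set of tips, and let $R$ be the set of all other labelled
vertices. We call the vertices of $R$ \emph{open}.

As long as possible, examine a new ordered pair $(u,y)$ with $u\in R$ and
$uy\in E(G)$. Put $\ell=\psi(u)\gamma_\tau(u,y)$. Stop with a \emph{conflict} if
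\begin{enumerate}[(a)]
\item $y\in F_\tau$, or $y$ is a known joint that is not a vertex of $P$ with
$\varphi_P(y)=\ell$; or
\item $y$ is labelled and $\psi(y)\ne\ell$; or
\item $y$ is unlabelled and lies on a path of $\cQ$, and no port of that path gives
it the label $\ell$.
\end{enumerate}
Otherwise, if $y$ is labelled or in $K$, do nothing. If $y$ is unlabelled and on a
path of $\cQ$, take the port that gives it the label $\ell$, and extend its stub up
to $y$. In the remaining case set $\psi(y)=\ell$.

The two stubs of a path stay disjoint, because a stub is only extended to an
unlabelled vertex. At all times,
\begin{equation}\label{eq:parent}
\text{every labelled $y\notin U$ has an open neighbour $u'$ with }
\psi(u')\gamma_\tau(u',y)=\psi(y).
\end{equation}
We also use a variant. Let $(b,g)$ be a port whose path has a second vertex $b^+$.
The search \emph{forced at $b$} starts with $b,b^+$ as the stub of this port, so
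that $b$ is open from the beginning. It also satisfies \eqref{eq:parent}.

\begin{lemma}\label{lem:reroute}
Let $u\notin U$ be open at some moment of an unforced search. In polynomial time we
can find a vertex $a$ and a family $\cQ'$ with the following property. If
$a,u\notin L$ and $(u,\psi(u))$ is not inner, then $\cQ'$ is a packing with $\pi+1$
ports.
\end{lemma}
\begin{proof}
Let $H$ be the graph on the labelled vertices outside $U$ whose edges are those $xy$
with $\psi(x)\gamma_\tau(x,y)=\psi(y)$. Let $A$ be the set of vertices of $H$ joined
to $U$ by an edge that satisfies the same equation. The nonempty stubs are disjoint
paths in $H$ from a set $A_0\subseteq A$ to $T$.

We claim that $H$ has $|T|+1$ disjoint paths from $A$ to $T\cup\{u\}$. Otherwise
these sets are separated by a set $Y$ of size $|T|$, which consists of one vertex
from each stub. Let $\Sigma$ be the set of vertices reachable from $A\setminus Y$ in
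$H-Y$. On each stub, the vertices before its vertex of $Y$ lie in $\Sigma$, and the
vertices after it lie outside $\Sigma\cup Y$.

We show by induction along the search that every open vertex outside $U$ lies in
$\Sigma$. Suppose that examining $(u_0,y)$ labels $y$. Then $u_0\in U\cup\Sigma$, so
$y\in\Sigma\cup Y$. If $y$ is on no path of $\cQ$, then $y\notin Y$ and hence
$y\in\Sigma$. Otherwise $y$ does not come after the vertex of $Y$ on its stub. The
vertices opened in this step precede $y$ on the stub, so they lie in $\Sigma$. In
particular $u\in\Sigma$, which is a contradiction. This proves the claim.

Augmenting the stubs by one unit of flow therefore gives disjoint paths in $H$ from
$A_0\cup\{a\}$ to $T\cup\{u\}$, for some $a\in A\setminus A_0$. Replace each nonempty
stub by the new path that ends at its tip, and add the new path that ends at $u$. The
resulting paths are disjoint, since their other parts are unlabelled. Give each new
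starting vertex $a'$ the port $(a',\psi(a'))$; this is a port if $a'\notin L$. Each
tip receives the same label as before, so the rerouted paths still satisfy (P1) or
(P2). The path ending at $u$ satisfies (P2) by assumption.
\end{proof}

\begin{lemma}\label{lem:conflict}
Suppose that $G$ is reduced and that an unforced search stops with a conflict. Using
a constant number of tests and yes/no guesses, we can ensure that a test fires, or a
joint is recorded, or $\pi$ increases.
\end{lemma}
\begin{proof}
Let the conflict occur at $(u,y)$ with label $\ell$. In case (b) with $y\notin U$, let
$u'$ be given by \eqref{eq:parent}; otherwise put $u'=u$. Test $y$, $u$ and $u'$, and
the vertices $a$ that Lemma~\ref{lem:reroute} gives for those of $u,u'$ outside $U$.
In case (c), also test the neighbours of $y$ on its path. If a test fires, we stop. So
assume that none of these vertices is in $X\cup L$.

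Guess whether $(u,\psi(u))$ and $(u',\psi(u'))$ are inner. If one of them is not,
then its vertex is outside $U$, and Lemma~\ref{lem:reroute} increases $\pi$. So assume
that both are inner. By Lemma~\ref{lem:paths}(i), $y\in V(P)$ and $\varphi_P(y)=\ell$.
This rules out case (a). It also rules out case (b), where $y\in U$ or the edge $u'y$
would give $\varphi_P(y)=\psi(y)$.

We are therefore in case (c), with $y$ on a path $Q$. Guess whether $y\in J$, and if
so, record it. Otherwise add $y$ to $U$. No port of $Q$ is at $y$, by \eqref{eq:port}.
For each port of $Q$, take the subpath from that port to the vertex just before $y$,
and give it a second port using the edge to $y$. The old port did not give $y$ the
label $\ell$, so this subpath satisfies (P1). Replacing $Q$ by these one or two
subpaths doubles the number of its ports.
\end{proof}

\subsection{Persistence}

Suppose now that a search, forced or not, ends without a conflict. Then every stub
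is nonempty. Indeed, the edge defining a port $(v,g)$ was examined, so $\psi(v)=g$,
and the other port of the path would give $v$ a different label. Moreover
$N(R)\cap K\subseteq V(P)$, and we extend $\psi$ to this set by $\varphi_P$. With
\eqref{eq:parent} we obtain
\begin{equation}\label{eq:tight}
N(R)\setminus K=T,\qquad N[R]\cap F_\tau=\emptyset,\qquad
\psi(u)\gamma_\tau(u,y)=\psi(y)\ \text{ for all edges $uy$ with $u\in R$}.
\end{equation}
The next lemma is our counterpart of the persistence lemma of~\cite{LW}. It moves
solution vertices and joints along the stubs to the boundary of $R$.

\begin{lemma}\label{lem:persistence}
After a search without a conflict, we can change the reference tiling so that
$(v,\psi(v))$ is inner for all $v\in R$. The skeleton is unchanged, and neither $|X|$
nor $|J|$ increases. With $R$ as the new set $U$, removing $R$ from the paths of $\cQ$
gives a packing with ports $(z,\psi(z))$ for $z\in T$. In particular $\pi$ is
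unchanged.
\end{lemma}
\begin{proof}
For $z\in T$ let $Q_z$ be the stub with tip $z$. Let $T_X$ be the set of tips whose
stub meets $X$, and let $T_J$ be the set of the other tips whose stub meets $J$. Put
\[
X'=(X\setminus R)\cup T_X,\qquad
J'=\bigl(J\setminus(R\cup T_X)\bigr)\cup T_J,\qquad
L'=L\setminus N[R].
\]
The stubs are disjoint, and $Q_z-z$ lies in $R$. Hence $|X'|\le|X|$ and $|J'|\le|J|$.
Remove $R\cup T_X$ from all pieces. Then add to $P$ the vertices of
$N[R]\setminus X'$ and all edges of $G-X'$ with an end in $R$. Call the result $P'$.
Define $\varphi_{P'}$ as $\psi$ on $N[R]\setminus X'$ and as $\varphi_P$ elsewhere.

Let $T_0=T\setminus T_X$. By \eqref{eq:port}, the stub of a tip $z\in T_0$ is a path
in $G-X$ that starts in $P$, at a vertex where $\psi=\varphi_P$. If $z$ lies in a
lobe, its stub passes through the attachment of the lobe. Therefore
\begin{equation}\label{eq:lobetip}
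\text{a lobe contains at most one vertex of $T_0$, and if it contains one, its
attachment is in $R$.}
\end{equation}

\emph{Condition (T1).} The new pieces clearly cover the vertices of $G-X'-L'$ and its
edges with an end in $R$. Consider any other edge of this graph. Its ends are not in
$X$. An end in $L$ would belong to $T_0$, and the other end would then be a second
vertex of $T_0$ in the same lobe or the attachment. Both are excluded by
\eqref{eq:lobetip}. So the edge lay in an old piece, where it remains.

If $z\in T_0\cap V(P)$, then $Q_z$ is a subgraph of $P$ by
Lemma~\ref{lem:paths}(iii), so $\psi(z)=\varphi_P(z)$. Hence $\varphi_{P'}$ agrees
with $\varphi_P$ on all old vertices of $P'$ outside $R$. With \eqref{eq:tight}, this
shows that $\varphi_{P'}$ is a potential and that $P'$ has type $\tau$.

\emph{Condition (T2).} The new incidence graph arises from the old one by deleting the
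nodes in $R\cup T_X$, attaching the vertices of $R\cup(T_0\cap L)$ to $P$ as leaves,
and adding an edge from $P$ to each $z\in T_0\setminus(V(P)\cup L)$. For such a $z$,
the stub $Q_z$ avoids $L$. Let $c_z\in R$ be its last vertex in $P$. The rest of the
stub shows that $z$ lies in the branch of the old forest that leaves the node $P$
through $c_z$. This branch was detached from $P$ when $c_z$ was deleted. Different
tips have different vertices $c_z$, and hence different branches. So the new edges
create no cycle. Also $c_z$ lay in two pieces, so $c_z\in J$ and $z\in T_J$. Any other
vertex in two new pieces was in two old pieces, and so it is in $J'$.

\emph{Condition (T3).} A component of $G[L']$ lies in an old lobe and has no neighbour
in $R$. A neighbour outside $X'$ is therefore either the old attachment or a vertex of
$T_0$ in the old lobe. By \eqref{eq:lobetip} there is at most one such neighbour. It
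is not in $W$.

The set $K$ avoids $R\cup T$, and the potentials on $K$ have not changed. So the
skeleton is intact. All vertices of $R$ are in $V(P')\setminus J'$. Each pair
$(z,\psi(z))$ with $z\in T$ is a port, by \eqref{eq:parent} and since $z\notin L'$. It
labels the shortened path as the old port did, so (P1) is preserved. Finally, let $z$
be the far end of a path of kind (P2). Then $z\notin L'$. If $z$ is not a tip, then
$z\notin N[R]$, and its pair is still not inner. If $z$ is a tip, then $Q_z$ is the
whole path, and $z\in X'\cup J'$ by Lemma~\ref{lem:hit}. So (P2) is preserved too.
\end{proof}

\section{The FPT algorithm}

We now put the parts together, first for one piece and then for the whole graph.

\subsection{The local problem}

A \emph{phase} starts from a known piece $P$, a set $U=\{v\}$ as in the previous
section, and $\cQ=\emptyset$. It repeats the following round. A round ends as soon as
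a test fires or a joint is recorded.
\begin{enumerate}
\item Reduce $G$.
\item If $\cQ=\emptyset$, run the search. If there is no conflict, the phase ends.
Otherwise apply Lemma~\ref{lem:conflict}. In both cases the round is over.
\item Choose a port $(b,g)$ of a path $Q\in\cQ$. If $Q$ has a second vertex $b^+$, run
the search forced at $b$. If it has no conflict, apply Lemma~\ref{lem:persistence} and
end the round.
\item Test $b$, and test $b^+$ if it exists. Guess whether $b\in J$, and if so, record
it.
\item Move $b$ from $Q$ to $U$, and replace its port by
$(b^+,g\gamma_\tau(b,b^+))$. Find a conflict for the unforced search and apply
Lemma~\ref{lem:conflict}.
\end{enumerate}

\begin{lemma}\label{lem:phase}
All steps of a round can be carried out, and they maintain a packing. A round that
makes a guess lowers $\mu=3m-\pi$ by at least $1$. Any other round does not increase
$\mu$, and it enlarges $U$ or ends the phase. We always have $\mu\ge0$.
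\end{lemma}
\begin{proof}
If the tests in step~4 do not fire, then $b\in V(P)$ and $\varphi_P(b)=g$ by
\eqref{eq:port}. So $b$ can be recorded if it is a joint. If step~5 is reached, then
$(b,g)$ is inner, and $Q$ has a second vertex by Lemma~\ref{lem:hit}. This vertex is
not in $L$, so the new port is valid. The set $\Pi$ has only grown, so $G$ is still
reduced. Start the unforced search by examining $(b,b^+)$. This either gives a conflict
or produces the initial state of the forced search of step~3. In the latter case,
repeating that search gives a conflict.

Thus in a round with a guess, a test fires, or a joint is recorded, or $\pi$
increases. Deleting $d$ vertices lowers $m$ by at least $d$ and $\pi$ by at most $2d$.
Recording a joint lowers $m$ by one and $\pi$ by at most two. In each case $\mu$
drops. An application of Lemma~\ref{lem:persistence} adds $b$ to $U$ and does not
increase $\mu$. Finally, $\mu\ge0$ by Lemma~\ref{lem:hit}.
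\end{proof}

\subsection{The global problem}

Between phases we have $U=\cQ=\emptyset$ and $\Pi=W\cup K$. Starting a phase requires
guesses, so we must choose the starting point in a way that guarantees progress.

\begin{lemma}\label{lem:seed}
Suppose that some component of $G$ meets $K$ and contains a bad cycle. In polynomial
time we can find an edge $cv$, with $c\in K$ and $v\notin K$, such that any phase
started from $v$ deletes a vertex or records a joint.
\end{lemma}
\begin{proof}
Let $C$ be such a cycle. We first choose a subgraph $C'$ of $C$. If $C$ has at most
one vertex in $K$, put $C'=C$.

Otherwise $K$ divides $C$ into paths between distinct known joints. Say that a known
piece $P$, of type $\tau$, \emph{explains} such a path from $x$ to $x'$ if
$x,x'\in V(P)$, the path avoids $F_\tau$, and its $\gamma_\tau$-value is
$\varphi_P(x)^{-1}\varphi_P(x')$. The algorithm can check this. Suppose that every path
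is explained. The joints and explaining pieces then form a closed walk in the skeleton
that visits each of these joints once. So all these pieces are equal, and $C$ has a
type, which is impossible. Let $C'$ be a path that is not explained. It is not a single
edge. Indeed, an edge between two known joints lies in a piece, this piece is known
because the skeleton is connected, and it explains the edge.

In both cases $C'-K$ is nonempty and connected, and every edge of $C'$ has an end
outside $K$. The component of $G-K$ containing $C'-K$ has a neighbour $c\in K$. Let $v$
be a neighbour of $c$ in this component.

Suppose that a phase on a piece $P$ starts from $v$, deletes nothing and records
nothing. Reductions remove no vertex of $C$ and do not remove $v$. Hence they keep $v$
connected to $C'-K$ in $G-K$. The last search has $\cQ=\emptyset$, so
$N(R)\subseteq K$ by \eqref{eq:tight}, and $R$ contains $C'-K$. By \eqref{eq:tight},
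$C'$ avoids $F_\tau$ and $\psi$ is a potential on $C'$. On $V(C')\cap K$ it agrees with
$\varphi_P$. If $C'=C$, this gives a type to $C$. Otherwise $P$ explains $C'$; here $P$
contains two known joints, so it was known when $C'$ was chosen. Both cases are
contradictions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use iterative compression~\cite{RSV04}. Add the vertices one at a time, and keep a
solution of size at most $k$ for the current induced subgraph. If some induced subgraph
has no such solution, then neither does the input. A solution for one subgraph together
with the next vertex is a solution $W$ for the next subgraph. So it suffices to solve
the problem when $W$ is given.

Repeat the following steps, returning to step~1 whenever a test fires.
\begin{enumerate}
\item Reduce $G$. If $G$ has no bad cycle, output $D$ and stop.
\item If no component meeting $K$ contains a bad cycle, discard these components and
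forget the skeleton. Choose a vertex $c\in W$ on a bad cycle and test it. If the test
does not fire, then $c$ lies in a piece. Add $c$ to $J$, let the skeleton consist of
$c$ alone, and reduce $G$. None of this increases $m$.
\item Choose $cv$ by Lemma~\ref{lem:seed} and test $v$. If the test does not fire, then
$cv$ lies in a piece $P$. Guess its type.
\item Suppose that $c$ lies in a known piece $P_0$ of this type. If $P\ne P_0$, then $P$
is not known, and it shares only $c$ with $P_0$. Multiply $\varphi_P$ on the left so
that it agrees with $\varphi_{P_0}$ at $c$, and merge $P$ into $P_0$. The incidence
graph remains a forest. Continue with $P=P_0$. If there is no such $P_0$, normalise
$\varphi_P$ so that $\varphi_P(c)=1$, and add $P$ to the skeleton. The merging and
normalising take place only in the analysis. In both cases the algorithm now knows
$\varphi_P(v)=\varphi_P(c)\gamma_\tau(c,v)$.
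\item Guess whether $v\in J$. If so, record it. Otherwise run a phase on $P$ from $v$.
\end{enumerate}
In the correct run, each iteration that does not stop lowers $m$, by
Lemma~\ref{lem:seed}. So there are at most $4k+3$ such iterations, and the run ends with
a solution of size at most $k$.

It remains to count the guesses. Outside the phases, each iteration makes a constant
number. The quantity $\mu$ starts at no more than $12k+9$ and never increases, as
$\pi=0$ between phases. By Lemma~\ref{lem:phase}, at most $12k+9$ rounds make guesses,
and each makes a constant number. Every guess has a constant number of outcomes, except
in a test that fires. Such a test has $2^{O(d)}$ outcomes for each number $d$ of deleted
vertices, and these numbers sum to at most $k$. Hence only $2^{O(k)}$ sequences of
guesses stay within these limits. Each phase has at most $n+1$ rounds without guesses,
and all other computations are polynomial.

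We try all these sequences. We abandon a run if it exceeds the limits or reaches a step
that cannot be carried out, and we check every output with Lemma~\ref{lem:blocks}. If no
run gives a solution of size at most $k$, then none exists. The total time is
$2^{O(k)}n^{O(1)}$.
\end{proof}

\subsection{Paths between terminals}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
Add a set $S$ of $k+1$ new vertices, and join each of them to all terminals by edges
labelled $1$. Removing $S$ from a bad cycle leaves paths between terminals, and one of
them has value other than $1$. So a set that meets all such paths meets all bad cycles.
Conversely, a solution of size at most $k$ misses some $s\in S$. Any path of value other
than $1$ between two terminals forms a bad cycle with $s$, so the solution meets that
path. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions}

We have shown that \soct{} and its generalisation to arbitrary groups can be solved in
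single-exponential time. The method of persistent local problems thus extends beyond the
cycle classes that define biased graphs, if each new obstacle is certified at the moment
it is found. We have made no attempt to optimise the base of the exponential.

Our proof uses group labels to compare paths whose connection to the root is not known.
It does not cover biased graphs that are given only by a membership oracle, and we leave
that case open. We also leave open the corresponding question for even cycles
through~$S$.

\end{document}
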